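\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ep}{\epsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title[Self-dual rings of integers and capitulation]{On self-dual rings of integers, square roots of inverse differents, and capitulation}
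\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\neq\bQ$ be a number field and $G$ an abelian group of odd order. The tame $G$-extensions of $K$ define three subgroups $R\supset R_{\sd}\supset\A^t$ of the locally free class group of $\cO_KG$. They consist of the classes of rings of integers, of self-dual rings of integers, and of square roots of inverse differents. C.~Tsang proved that each inclusion is strict for $G=C_p$ and infinitely many primes $p$. We show that both are strict at once for a set of primes of positive density. If $K$ contains the $272$nd roots of unity, then both are strict for every odd prime unramified in $K$, and for $K=\bQ(\zeta_{272})$ both are strict for every $G\neq1$. We also show that for general $K$, ``infinitely many'' cannot be improved to ``all but finitely many''.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

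Let $K$ be a number field and let $G$ be a finite abelian group of odd order. If $L/K$ is a tame Galois extension with group $G$, then the ring of integers $\cO_L$, the inverse different $\mathfrak{D}_{L/K}^{-1}$, and its square root $A_{L/K}$ all define classes in the locally free class group $\Cl(\cO_KG)$. Letting $L$ and the isomorphism $\Gal(L/K)\simeq G$ vary, one obtains the sets
\begin{gather*}
R(\cO_KG)=\{[\cO_L]\},\qquad \A^t(\cO_KG)=\{[A_{L/K}]\},\\
R_{\sd}(\cO_KG)=\{[\cO_L]:[\cO_L]=[\mathfrak{D}_{L/K}^{-1}]\}.
\end{gather*}
By \cite{McCulloh} and \cite{Tsang}, they form a chain of subgroups
\begin{equation}\label{chain}
R(\cO_KG)\supset R_{\sd}(\cO_KG)\supset\A^t(\cO_KG).
\end{equation}

For $K=\bQ$, all three groups are trivial by the Hilbert--Speiser theorem. Suppose that $K\neq\bQ$, and write $C_p$ for a cyclic group of prime order $p$. C.~Greither, D.~R.~Replogle, K.~Rubin, and A.~Srivastav \cite{GRRS} showed that $R(\cO_KC_p)$ is non-trivial for infinitely many $p$. The main theorem of C.~Tsang's paper \cite[Theorem 1.9]{Tsang} refines this: each of the two inclusions in (\ref{chain}) is strict for $G=C_p$ and infinitely many $p$. This leads to three questions.

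\begin{question}\label{Q1}
For every $K\neq\bQ$, is there a prime $p$ at which both inclusions are strict?
\end{question}

\begin{question}\label{Q2}
For $K\neq\bQ$, are both inclusions strict for all but finitely many $p$?
\end{question}

\begin{question}\label{Q3}
Is there a field $K$ over which both inclusions are strict for every $G\neq1$?
\end{question}

When $K$ is totally real, the two sets of primes constructed in \cite{Tsang} are disjoint, because the primes for the second inclusion split completely in $K$ and those for the first do not. When $K$ is an imaginary abelian field of conductor $m$, the second inclusion is known to be strict for the primes which are $-1$ modulo both $8$ and $2m$, by \cite[Theorem 1.10]{Tsang}. The weaker property that $R(\cO_KC_p)$ is non-trivial has been studied much more; see \cite{Ichimura} for Galois CM fields and \cite{GJ} for ramified $p$. For the comparison of $\cO_L$ and $A_{L/K}$ over $\bZ G$, see \cite{ABCK}.

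We shall answer Questions~\ref{Q1} and~\ref{Q3} affirmatively. The answer to Question~\ref{Q2} is negative in general, but it is affirmative for every $K$ containing one fixed cyclotomic field.

\subsection{Set-up and criteria}

Class groups will be written additively, and $\zeta_n$ denotes a primitive $n$th root of unity. Put
\[
i_1(K,G)=[R(\cO_KG):R_{\sd}(\cO_KG)],\qquad
i_2(K,G)=[R_{\sd}(\cO_KG):\A^t(\cO_KG)].
\]
We drop $\cO_KG$ from the notation when it is understood. For $k$ prime to $|G|$, let $\Psi_k$ be the automorphism of $\Cl(\cO_KG)$ induced by $s\mapsto s^k$ on $G$. By \cite[(1.1)]{Tsang}, we have
\begin{equation}\label{adams}
R_{\sd}=\{c\in R:c+\Psi_{-1}c=0\}\quad\text{and}\quad \A^t=(\Psi_2-1)R.
\end{equation}

Now let $G=C_p$, with $p$ an odd prime. Let $X=\Cl^0(\cO_KC_p)$ be the kernel of the augmentation map $\Cl(\cO_KC_p)\to\Cl(\cO_K)$. The group $\Delta=(\bZ/p\bZ)^\times$ acts on $X$, the class $\sigma_k$ of $k$ acting as $\Psi_k$. Fix a generator $\sigma$ of $\Delta$, and set
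\[
j=\sigma_{-1},\qquad \nu=\sum_{k=0}^{(p-3)/2}\sigma^k,\qquad \sN=(1+j)\nu,\qquad
\theta=\frac1p\sum_{k=1}^{p-1}k\sigma_k^{-1}.
\]
Thus $\sN$ is the sum of the elements of $\Delta$, and $(1+j)\theta=\sN$. Let $S=\bZ\Delta\cap\theta\bZ\Delta$ be the Stickelberger ideal. It contains $\eta=(2-\sigma_2)\theta$, and $(1+j)\eta=\sN$ as well. L.~R.~McCulloh \cite{McCulloh0} proved that for every number field $K$,
\begin{equation}\label{mcc}
R(\cO_KC_p)=SX.
\end{equation}
We shall use (\ref{adams}) and (\ref{mcc}) through the following criteria.

\begin{prop}\label{criteria}
Let $p$ be any odd prime.
\begin{enumerate}[(a)]
\item We have $R/R_{\sd}\simeq\sN X$.
\item If $p\equiv\pm1\pmod 8$ and $i_1(K,C_p)$ is even, then $i_2(K,C_p)$ is even.
\item If some $x\in X$ satisfies $\sN x=0$ and $\nu x\notin(1-j)X$, then $i_2(K,C_p)$ is even.
\item If $2$ is a primitive root mod $p$ and $\widehat H^{-1}(\Delta,X)$ has odd order, then $i_2(K,C_p)=1$.
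\end{enumerate}
\end{prop}

\begin{proof}
We have $(1+j)S=\bZ\sN$, whence $(1+j)R=\sN X$. This proves (a), and it also shows that $(\sigma-1)R\subset R_{\sd}$.

For (b), let $Y$ be the group of elements of $R$ of $2$-power order which are fixed by the odd part of $\Delta$. It is a direct summand of the $\Delta$-module $R$, and $\sigma+1$ is nilpotent on it. Suppose that $i_2(K,C_p)$ is odd. Then $Y\cap R_{\sd}=(\sigma_2-1)Y$. Since $\sigma_2$ is a power of $\sigma^2$, we get
\[
(\sigma-1)Y\subset Y\cap R_{\sd}\subset(\sigma+1)(\sigma-1)Y.
\]
By nilpotence, all three groups vanish. But an element of order two in $\sN X$ lies in $Y\cap R_{\sd}$, a contradiction.

For (c), note that $\eta-\nu$ and $(\sigma_2-1)S$ are killed by $1+j$, and so lie in $(1-j)\bZ\Delta$. Hence $\A^t\subset(1-j)X$ and $\eta x\notin(1-j)X$. Also, we have $\eta x\in R_{\sd}$ and $2\eta x=(1-j)\eta x$. So $\eta x$ has order two modulo $(1-j)X$, and even order modulo $\A^t$.

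In (d), the element $j$ acts on $R_{\sd}/\A^t$ both as $1$ and as $-1$, so this quotient is killed by two. Let $c\in R_{\sd}$ have $2$-power order. Since $pS\subset p\theta\bZ\Delta\subset S$, we may write $c=(p\theta)x$ with $x\in X$ of $2$-power order. Then $p\sN x=(1+j)c=0$, so $\sN x=0$. The hypothesis gives $x\in(\sigma_2-1)X$, and thus $c\in\A^t$.
\end{proof}

\subsection{Statements of the main theorems}

Our first theorem answers Question~\ref{Q1}.

\begin{thm}\label{thm every K}
For every $K\neq\bQ$, there is a set of primes $p$ of positive density for which $i_1(K,C_p)$ and $i_2(K,C_p)$ are both even. For these primes, we have
\[
R(\cO_KC_p)\supsetneq R_{\sd}(\cO_KC_p)\supsetneq\A^t(\cO_KC_p).
\]
\end{thm}

Once $K$ contains a suitable subfield, no Frobenius condition on $p$ is needed.

\begin{thm}\label{thm every p}
Let $p$ be an odd prime which is unramified in $K$.
\begin{enumerate}[(a)]
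\item If $K$ contains a CM field of degree $2n$ with exactly $w$ roots of unity, then
\[ i_1(K,C_p)\geq\frac{(p-1)^n}{2w}.\]
In particular, we have $R(\cO_KC_p)\supsetneq R_{\sd}(\cO_KC_p)$ if $p\geq17$. The bound $17$ is optimal, as equality holds for $K=\bQ(\sqrt{-3})$ and $p=13$.
\item If $\zeta_{272}\in K$, then $i_1(K,C_p)$ and $i_2(K,C_p)$ are both even.
\end{enumerate}
\end{thm}

For comparison, when $K=\bQ(\zeta_{272})$ the primes covered by \cite[Theorem 1.10]{Tsang} have density $1/256$. Ramified primes have to be excluded in part (b); see Remark~\ref{ramified}. The next theorem shows that some hypothesis on $K$ is needed too.

\begin{thm}\label{thm equality}
The following statements hold.
\begin{enumerate}[(a)]
\item Every real quadratic field $K$ of narrow class number one, with at most two exceptions, satisfies $R(\cO_KC_p)=R_{\sd}(\cO_KC_p)$ for infinitely many $p$.
\item Let $K/\bQ$ be Galois of $2$-power degree and unramified at all odd primes. Then $R_{\sd}(\cO_KC_p)=\A^t(\cO_KC_p)$ whenever $2$ is a primitive root mod $p$.
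\item Assume the generalized Riemann hypothesis (GRH). Then every real quadratic field $K$ satisfies $R_{\sd}(\cO_KC_p)=\A^t(\cO_KC_p)$ for a set of primes of positive density.
\end{enumerate}
\end{thm}

By part (a), Question~\ref{Q2} has a negative answer, unconditionally, for at least one of $\bQ(\sqrt2)$, $\bQ(\sqrt5)$, and $\bQ(\sqrt{13})$. Part (b) applies to all of the fields $\bQ(\zeta_{2^n})$, so $272$ cannot be replaced by a power of two. The primes in part (b) have positive density under GRH \cite{Hooley}. An unconditional proof of their infinitude is announced in \cite{OpenAI}; we shall not use it. We do not obtain a classification of all the fields for which Question~\ref{Q2} has an affirmative answer.

Finally, the evenness of the indices lets us pass to arbitrary abelian groups and answer Question~\ref{Q3}.

\begin{thm}\label{thm groups}
The following statements hold.
\begin{enumerate}[(a)]
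\item Let $K\neq\bQ$ and $k\in\mathbb{N}$. For all odd $n$ outside a set of density zero, and for every abelian group $G$ of order $n$, both $i_1(K,G)$ and $i_2(K,G)$ are divisible by $2^k$.
\item Let $K=\bQ(\zeta_{272})$. For every non-trivial abelian group $G$ of odd order, we have
\[ R(\cO_KG)\supsetneq R_{\sd}(\cO_KG)\supsetneq\A^t(\cO_KG).\]
\end{enumerate}
\end{thm}

The proofs rest on the capitulation of ray classes of $K$ in $K(\zeta_p)$. Among the ray classes mod $p$ whose norm is $1$ mod $p$, those which do not capitulate account for the first inclusion. Those which capitulate in $K(\zeta_p)$ but not in $K(\zeta_p+\zeta_p^{-1})$ contribute to the second.

\section{Comparison between $R(\cO_KC_p)$ and $R_{\sd}(\cO_KC_p)$}

This section contains the proofs of Theorems~\ref{thm every K}, \ref{thm every p} (a), and~\ref{thm equality} (a).

\subsection{Ray class groups}\label{ray}

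Put $F=K\otimes_\bQ\bQ(\zeta_p)$ and $\Gamma=\cO_K\otimes_\bZ\bZ[\zeta_p]$. We may identify $\cO_KC_p$ with the ring of pairs $(a,b)\in\cO_K\times\Gamma$ with $a\equiv b$ mod $1-\zeta_p$. In the idelic description of $\Cl(\cO_KC_p)$, the map $(a,b)\mapsto b/a$ then yields an isomorphism of $\Delta$-modules
\begin{equation}\label{idelic}
X\simeq J(F)\Big/F^\times\prod_v\{u\in\Gamma_v^\times:u\equiv1\bmod(1-\zeta_p)\Gamma_v\},
\end{equation}
where $J(F)$ is the group of finite ideles and $v$ runs over the finite primes of $K$. This description is known; see J.~Brinkhuis \cite{Brinkhuis}.

\begin{remark}\label{ramified}
Suppose that $\zeta_p\in K$. Then $F=K^{p-1}$, and $\Delta$ permutes the factors simply transitively. The order $\Gamma_v$ is maximal for $v\nmid p$, and the factors at $v\mid p$ in (\ref{idelic}) are open pro-$p$ subgroups. So the Sylow $2$-subgroup of $X$ is induced from that of the ray class group of $K$ mod $p$, and it is cohomologically trivial. If $2$ is a primitive root mod $p$, then $i_2(K,C_p)=1$ by Proposition~\ref{criteria} (d).
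\end{remark}

From now until the end of Section~\ref{sec second}, the prime $p$ is odd and unramified in $K$. Then $F=K(\zeta_p)$ and $\Gamma=\cO_F$. The extension $F/K$ has group $\Delta$, and it is totally ramified at the primes above $p$. It follows that the roots of unity in $F$ are generated by $\zeta_p$ and those in $K$. Put
\[
F'=K(\zeta_p+\zeta_p^{-1}),\qquad\Lambda_K=(\cO_K/p\cO_K)^\times,\qquad
\Lambda_K^1=\ker(N_{K/\bQ}:\Lambda_K\to\bF_p^\times).
\]

For a field $M$ between $K$ and $F$, let $\mathfrak{m}_M$ be the product of its primes above $p$. Since $\cO_M/\mathfrak{m}_M=\cO_K/p\cO_K$, each $x\in M^\times$ prime to $p$ has a \emph{residue} in $\Lambda_K$. Conjugates over $K$ have the same residue, so taking the norm in a subextension of $F/K$ of degree $d$ raises residues to the $d$th power.

Let $\cC(M)$ be the ray class group of $M$ mod $\mathfrak{m}_M$, with no condition at infinity. By (\ref{idelic}), we may identify $X$ with $\cC(F)$. Let $\cC^+(K)$ be the narrow ray class group of $K$ mod $p$, and define
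\[
W=\{[\fa]\in\cC^+(K):N\fa\equiv1\bmod p\},
\]
where $N\fa$ is the absolute norm. This is the kernel of the Artin map from $\cC^+(K)$ onto $\Delta$.

\begin{lem}\label{genus}
The norm induces an isomorphism $X/(\sigma-1)X\simeq W$. Consequently, the map $W\to\cC(F)$ given by extension of ideals has image $\sN X$ and kernel isomorphic to $\widehat H^{-1}(\Delta,X)$.
\end{lem}

\begin{proof}
The class fields of $\cC(F)$ and $\cC^+(K)$ are the maximal abelian extensions of $F$ and $K$, respectively, which are tame at $p$ and unramified at the other finite primes. Since $F/K$ is cyclic, the subfield of the former fixed by $(\sigma-1)X$ is its largest subfield abelian over $K$. Since $F/K$ is tame and is ramified only above $p$ and $\infty$, this subfield is the class field of $\cC^+(K)$, whose group over $F$ is $W$. This proves the first claim. The second follows because the norm followed by extension of ideals is $\sN$.
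\end{proof}

Let $T^1(K)$ be the quotient of $\Lambda_K^1$ by the subgroup of those elements which are residues of units of $F$.

\begin{lem}\label{subfield}
For every subfield $K_1$ of $K$, the order of $T^1(K_1)$ divides $i_1(K,C_p)$.
\end{lem}

\begin{proof}
The kernel of the natural map $\Lambda_K\to\cC(F)$ consists of the residues of units of $F$. A totally positive lift of an element of $\Lambda_K^1$ generates an ideal whose class lies in $W$. So $T^1(K)$ embeds in $\sN X\simeq R/R_{\sd}$ by Lemma~\ref{genus}.

The norm $\Lambda_K\to\Lambda_{K_1}$ is surjective because $p$ is unramified, and so it maps $\Lambda_K^1$ onto $\Lambda_{K_1}^1$. Since $\cO_F=\cO_K\otimes_{\cO_{K_1}}\cO_{K_1(\zeta_p)}$, it sends the residue of a unit $u$ to the residue of $N_{F/K_1(\zeta_p)}(u)$. Hence $T^1(K)$ maps onto $T^1(K_1)$.
\end{proof}

\begin{lem}\label{real}
Suppose that $K$ is totally real.
\begin{enumerate}[(a)]
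\item If $x\in F^\times$ is prime to $p$ and $x\cO_F$ is extended from $K$, then $x\in\langle\zeta_p\rangle\cdot(F')^\times$.
\item If $p\equiv3\pmod4$, then $\cC(K)\to\cC(F)$ is injective on the Sylow $2$-subgroup. If moreover $|\cC(K)|$ is even, then so is $i_1(K,C_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $F$ is a CM field with complex conjugation $j$. In (a), the unit $x/j(x)$ has absolute value one in every embedding, so it is a root of unity. Its residue is $1$, so it equals $\xi^2$ for some $\xi\in\langle\zeta_p\rangle$. Then $x/\xi\in F'$.

By (a), a class of $\cC(K)$ which vanishes in $\cC(F)$ vanishes in $\cC(F')$, and so is killed by $[F':K]=(p-1)/2$. This gives the first claim of (b). Now let $[\fa]\in\cC(K)$ have order two. Then $(N\fa)^2\equiv\pm1$, and hence $N\fa\equiv\pm1$ mod $p$. After multiplying $\fa$ by an element of residue $1$ and negative norm if necessary, we have $N\fa\equiv1$. By Lemma~\ref{genus}, the class of $\fa\cO_F$ is an element of order two in $\sN X$.
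\end{proof}

\subsection{Proof of Theorem~\ref{thm every K}}

By Proposition~\ref{criteria} (b), it suffices to find a set of primes $p\equiv\pm1\pmod8$ of positive density for which $i_1(K,C_p)$ is even. Let us call $K$ \emph{good} if there is such a set. Positive density will always come from Chebotarev's theorem, and primes ramified in the auxiliary fields are discarded. Write $\widetilde K$ for the Galois closure of $K/\bQ$.

The first case is a variant of \cite[Lemma 2.5 (a)]{Tsang}, with eighth roots in place of fourth roots.

\begin{lem}\label{case1}
If $K$ is not totally real, then $K$ is good.
\end{lem}

\begin{proof}
Let $\Omega/\bQ$ be a finite Galois extension containing $K$, $\zeta_8$, and the eighth roots of all units of $K$. Let $\tau\in\Gal(\Omega/\bQ)$ be a complex conjugation which is not the identity on $K$. Take a prime $\fP$ of $\Omega$ with Frobenius $\tau$, and let $\fp$ and $p$ be the primes of $K$ and $\bQ$ below it. Then $p\equiv-1\pmod8$, and both $\fp$ and $\fP$ have residue field $\bF_{p^2}$. So every unit of $K$ is an eighth power mod $\fp$.

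Let $z$ generate $(\cO_K/\fp)^\times$. Let $a\in\Lambda_K^1$ have component $z^{p-1}$ at $\fp$ and $1$ elsewhere. Suppose that $a^m$ is the residue of a unit $u$ of $F$. Then $N_{F/K}(u)\equiv z^{m(p-1)^2}$ mod $\fp$, so $8$ divides $m(p-1)^2$, and $m$ is even. Thus $|T^1(K)|$ is even, and Lemma~\ref{subfield} applies.
\end{proof}

\begin{lem}\label{case2}
If $K$ is totally real and $\Gal(\widetilde K/\bQ)$ is not a $2$-group, then $K$ is good.
\end{lem}

\begin{proof}
Let $g\in\Gal(\widetilde K/\bQ)$ have odd order $n>1$. After conjugating $g$, we may assume that it is not the identity on $K$. Consider the group
\[E=\{\ep\, g(\ep):\ep\in\cO_K^\times\}.\]
For $e\in E$, the product $e\,g(e)\cdots g^{n-1}(e)$ is a square in $\widetilde K$. As $n$ is odd, no element of $E$ is totally negative. By Kummer theory over the totally real field $\widetilde K(\sqrt2)$, the field $\Omega_0=\widetilde K(\sqrt2,\sqrt E)$ therefore does not contain $\sqrt{-1}$.

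In a finite Galois extension of $\bQ$ containing $\Omega_0(\sqrt{-1})$, take a prime $\fP$ whose Frobenius fixes $\Omega_0$ and moves $\sqrt{-1}$. The prime $p$ below it is $-1$ mod $8$ and splits completely in $\widetilde K$. So the preimages $\fp_1$ and $\fp_2$ of $\fP$ under the inclusion of $K$ and under $g|_K$ are distinct primes of $K$. The product of the quadratic residue symbols at $\fp_1$ and $\fp_2$ is a non-trivial character of $\Lambda_K$. It is trivial on $\cO_K^\times$, because the elements of $E$ reduce to squares in $\bF_p$. Hence $|\cC(K)|$ is even, and Lemma~\ref{real} (b) applies.
\end{proof}

For a field such as $\bQ(\sqrt2)$ or $\bQ(\sqrt5)$, we shall use primes $p\equiv9\pmod{16}$ instead. Write $\ep_d$ for the fundamental unit of $\bQ(\sqrt d)$. Let $q$ be $2$ or a prime which is $1$ mod $4$, and let $p\equiv1\pmod8$ be a prime with $\left(\frac qp\right)=1$. Then $\ep_p$ and $\ep_q$ have norm $-1$. Let $\left(\frac{\cdot}{\cdot}\right)_4$ be the rational quartic residue symbol, with $\left(\frac p2\right)_4=(-1)^{(p-1)/8}$. We need two classical facts, due to Dirichlet and Scholz respectively; see \cite[Chapter 5]{Lemmermeyer} and \cite{LemmermeyerPell}.
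\begin{enumerate}[(i)]
\item If $\left(\frac pq\right)_4=\left(\frac qp\right)_4=-1$, then $\ep_{pq}$ has norm $-1$.
\item The quadratic residue symbol of $\ep_q$ at a prime above $p$ equals $\left(\frac pq\right)_4\left(\frac qp\right)_4$.
\end{enumerate}

\begin{lem}\label{case3}
Let $q$ be $2$ or a prime which is $1$ mod $4$. If $\sqrt q\in K$, then $K$ is good.
\end{lem}

\begin{proof}
By Lemma~\ref{subfield}, we may take $K=\bQ(\sqrt q)$, provided that we show $|T^1(K)|$ to be even. We use the primes $p$ which split in $K$ and satisfy
\begin{equation}\label{conditions}
p\equiv9\bmod{16},\qquad\Big(\frac pq\Big)_4=\Big(\frac qp\Big)_4=-1,\qquad
\ep_q\text{ is not a fourth power mod }\fp,
\end{equation}
for some prime $\fp$ of $K$ above $p$.

Let us first check that these include a set of positive density. The field $\Omega_0=\bQ(\zeta_{16q})$ contains $K$. It contains neither $\sqrt[4]q$ nor $\sqrt{\ep_q}$, since these generate fields having both real and non-real embeddings. So $\Omega_0(\sqrt[4]q)$ and $\Omega_0(\sqrt[4]{\ep_q})$ have degrees $2$ and $4$ over $\Omega_0$, and in particular $\sqrt[4]{\ep_q}\notin\Omega_0(\sqrt[4]q)$. Choose $b\equiv9\pmod{16}$ which, if $q$ is odd, is a square but not a fourth power mod $q$. The automorphism $\zeta_{16q}\mapsto\zeta_{16q}^b$ fixes $K(\sqrt{-1})$. It has an extension which negates $\sqrt[4]q$, and a further extension which moves $\sqrt[4]{\ep_q}$. Primes with such a Frobenius satisfy (\ref{conditions}).

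Fix one of them, and identify $\Lambda_K$ with $\bF_p^\times\times\bF_p^\times$, the first factor belonging to $\fp$. For a unit $u$ of $F$ with residue $(x,y)$, put $\varrho(u)=x/y$. The units $-1$, $\ep_p$, and $\ep_{pq}$ have rational residues, so $\varrho$ is trivial on them. The residue of $\ep_q$ is $(e,-e^{-1})$, where $e$ is a square by (ii) but is not a fourth power. Since $8$ exactly divides $p-1$, the $2$-part of $e$ has order four. Hence $\varrho(\ep_q)=-e^2$ has odd order.

Suppose that $|T^1(K)|$ is odd, and let $z\in\bF_p^\times$ have order eight. Then $(z,z^{-1})$ is the residue of a unit $u$ of $F$. By Lemma~\ref{real} (a), we may assume that $u\in F'$. Put $B=\bQ(\sqrt p,\sqrt q)$ and $v=N_{F'/B}(u)$. As $[F':B]=(p-1)/4$, we have
\[ \varrho(v)=z^{(p-1)/2}=-1.\]
Also, we have $N_{B/\bQ}(v)\equiv1$ mod $p$, so $N_{B/\bQ}(v)=1$. The norms of $v$ to the three quadratic subfields of $B$ are therefore units of norm one, and their product is $v^2$. By (i), all three fundamental units have norm $-1$, so these norms are $\pm\ep_q^{2k}$, $\pm\ep_p^{2l}$, and $\pm\ep_{pq}^{2m}$ for some integers $k,l,m$. Since $B$ is real, it follows that $v=\pm\ep_q^k\ep_p^l\ep_{pq}^m$. But then $\varrho(v)$ has odd order, a contradiction.
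\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm every K}]
By Lemmas~\ref{case1} and~\ref{case2}, we may assume that $K$ is totally real and that $\Gal(\widetilde K/\bQ)$ is a $2$-group. Since $K\neq\bQ$, it then has a quadratic subfield $K_1$.

If the class number of $K$ is even, then $|\cC(K)|$ is even for every $p$. The same is true if $K$ has no unit of norm $-1$, for then the Legendre symbol of the norm is a non-trivial character of $\Lambda_K$ which is trivial on units. In both cases, Lemma~\ref{real} (b) applies to all unramified $p\equiv-1\pmod8$.

In the remaining case, the field $K_1$ has a unit of norm $-1$, so its discriminant is a product of positive prime discriminants. Let $q$ be a prime dividing it. Then $q=2$ or $q\equiv1\pmod4$, and $K_1(\sqrt q)/K_1$ is unramified at every place. As $K$ has odd class number, we get $\sqrt q\in K$. Lemma~\ref{case3} completes the proof.
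\end{proof}

\subsection{Proof of Theorem~\ref{thm every p} (a)}

We let complex conjugation act on units, as was done for normal integral bases in \cite{Brinkhuis} and \cite{Ichimura}.

\begin{lem}\label{CM}
Let $K$ be a CM field of degree $2n$ with $w$ roots of unity, and let $K^+$ be its maximal real subfield. Then $|T^1(K)|\geq(p-1)^n/(2w)$. If $K^+$ has at least three primes above $p$, then $|T^1(K)|$ is even.
\end{lem}

\begin{proof}
Let $\Lambda^-\simeq\Lambda_K/\Lambda_{K^+}$ be the image of the map $a\mapsto a/\overline a$ on $\Lambda_K$. It is a product, over the primes $\fp$ of $K^+$ above $p$, of cyclic groups of even order $N\fp\pm1$. In particular, we have $|\Lambda^-|\geq(p-1)^n$. The norm $N_{K/\bQ}$ maps $\Lambda_{K^+}$ onto the squares in $\bF_p^\times$, so the image $D$ of $\Lambda_K^1$ in $\Lambda^-$ has index at most two.

The field $F$ is CM, so $u/\overline u$ is a root of unity for each unit $u$ of $F$. Its residue is that of a root of unity in $K$. Hence $T^1(K)$ maps onto the quotient of $D$ by a cyclic group of order dividing $w$. This gives the inequality. If $\Lambda^-$ has $2$-rank at least three, then $D$ has $2$-rank at least two, and this quotient has even order.
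\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm every p} (a)]
The inequality follows from Lemmas~\ref{subfield} and~\ref{CM}. Since $\varphi(w)\leq2n$, we have $w\leq\max(6,4n^2)$. Thus $2w<16^n$, and $i_1(K,C_p)>1$ for $p\geq17$.

Now let $K=\bQ(\sqrt{-3})$ and $p=13$. The class number is one, so $\Lambda_K^1$ maps onto $W$, and $\sN X\simeq T^1(K)$. The units $\zeta_3^2(1-\zeta_3\zeta_{13})$ and $1+\zeta_{13}+\zeta_{13}^2+\zeta_{13}^3$ have residues $\pm\zeta_3\sqrt{-3}$ and $4$. So $\zeta_3$ and $\sqrt{-3}/4$ are residues of units. They lie in $\Lambda_K^1$ and have orders three and four. As $|\Lambda_K^1|=12$, the group $T^1(K)$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm equality} (a)}

We follow the method of R.~Gupta and M.~R.~Murty \cite{GM} and D.~R.~Heath-Brown \cite{HB}, which W.~Narkiewicz \cite{Narkiewicz} applied to units. The sieve input is the following special case of \cite[Lemmas 1 and 3]{HB}. Given a positive multiple $f$ of $16$, there is a $\delta>0$ such that for large $x$, there are $\gg x/(\log x)^2$ primes $p\leq x$ with $p\equiv-1\pmod f$ for which $(p-1)/2$ is either a prime or a product $\ell_1\ell_2$ of two primes with $x^{1/4+\delta}\leq\ell_1\leq x^{1/2-\delta}$.

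\begin{proof}[Proof of Theorem~\ref{thm equality} (a)]
Let $K_1,K_2,K_3$ be distinct real quadratic fields of narrow class number one. We must show that one of them has the stated property. Let $u_1,u_2,u_3$ be the squares of their fundamental units, which are multiplicatively independent. Take $f$ divisible by the three discriminants. Each prime $p$ given by the sieve splits completely in $K_1K_2K_3$, and we fix a prime $\fP$ above it.

Suppose that $r$ of the $u_k$ generate a group of order at most $y$ mod $\fP$. By the pigeonhole principle, $\fP$ divides one of the $O(y)$ non-zero numbers $\prod u_k^{a_k}-1$ formed from these $r$ units with $|a_k|\leq y^{1/r}$. Each such number has $O(y^{1/r})$ prime divisors, so this happens for $O(y^{1+1/r})$ primes $p$. Taking $(r,y)=(1,x^{1/2-\delta})$ and $(3,x^{3/4-\delta})$, we discard only $O(x^{1-\delta})$ primes.

For the remaining $p$, the orders of the $u_k$ mod $\fP$ divide $(p-1)/2$, and none is $1$. If $(p-1)/2=\ell_1\ell_2$, then none is $\ell_1$, and they are not all $\ell_2$ because $\ell_2\leq x^{3/4-\delta}$. So one of them is $(p-1)/2$, and this occurs infinitely often for the same $k$. For such $p$, the units $-1$ and $u_k$ generate $\Lambda_{K_k}^1\simeq\bF_p^\times$, so $T^1(K_k)$ is trivial. Since the narrow class number is one, the group $\Lambda^1_{K_k}$ maps onto $W$. Hence $\sN X=0$ by Lemma~\ref{genus}, and Proposition~\ref{criteria} (a) applies.
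\end{proof}

\section{Comparison between $R_{\sd}(\cO_KC_p)$ and $\A^t(\cO_KC_p)$}\label{sec second}

This section contains the proofs of Theorem~\ref{thm every p} (b) and of Theorem~\ref{thm equality} (b) and (c). We keep the notation of Subsection~\ref{ray}. The main task is to handle the primes $p\equiv\pm3\pmod8$, to which Proposition~\ref{criteria} (b) does not apply.

\subsection{Capitulation kernels}

Suppose that $K$ is totally imaginary, so that $\cC^+(K)=\cC(K)$. For a field $M$ between $K$ and $F$, let $P(M)$ be the kernel of $\cC(K)\to\cC(M)$, and let $U(M)$ be the group of units of $M$ with residue $1$. The following is a ray class version of the classical computation behind Hilbert's Theorem 94.

\begin{lem}\label{94}
We have $|P(M)|=[M:K]\cdot[U(K):N_{M/K}U(M)]$.
\end{lem}

\begin{proof}
Put $d=[M:K]$ and $H=\Gal(M/K)$. Let $M^1$ be the group of elements of $M^\times$ which are prime to $p$ and have residue $1$. If $y\in M^1$ has norm one, then
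\[
z=\frac1d\sum_{k=0}^{d-1}\ \prod_{0\leq l<k}\sigma^l(y)
\]
lies in $M^1$ and satisfies $y=z/\sigma(z)$. So $H^1(H,M^1)=0$.

Let $I=M^1/U(M)$ be the group of ideals generated by elements of $M^1$. The cohomology sequence identifies $H^1(H,U(M))$ with the cokernel of $K^1\to I^H$. This cokernel is $P(M)$, because every $H$-invariant ideal prime to $p$ is extended from $K$.

No infinite place ramifies in $M/K$, so the Herbrand quotient $|\widehat H^0|/|H^1|$ of $\cO_M^\times$ is $1/d$. The same holds for the subgroup $U(M)$, which has finite index. The formula follows.
\end{proof}

\begin{prop}\label{last step}
Suppose that $K$ is totally imaginary and that $W$ contains the Sylow $2$-subgroup of $P(F)$. Then $i_2(K,C_p)$ is even.
\end{prop}

\begin{proof}
We have $P(F')\subset P(F)$ and $N_{F/K}U(F)\subset N_{F'/K}U(F')$. By Lemma~\ref{94},
\[
[P(F):P(F')]=2\,[N_{F'/K}U(F'):N_{F/K}U(F)].
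\]
So there is a class $c\in P(F)\setminus P(F')$ of $2$-power order. By the hypothesis and Lemma~\ref{genus}, we have $c=N_{F/K}(x)$ for some $x\in X$. Then $\sN x$ is the image of $c$ in $\cC(F)$, which is zero. On the other hand, $N_{F/F'}(\nu x)$ is the image of $c$ in $\cC(F')$, which is not zero. Since $N_{F/F'}$ kills $(1-j)X$, we get $\nu x\notin(1-j)X$. Now apply Proposition~\ref{criteria} (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm every p} (b)}

Note that $272=16\cdot17$. Put $\zeta=\zeta_{16}$, $Z=\bQ(\zeta)$, and $\ep=1+\sqrt2$. We shall use the facts that $Z$ has class number one, and that each of its units is a power of $\zeta$ times a real unit \cite[Theorem 11.1 and Corollary 4.13]{Washington}. Let $\tau$ be the involution $\zeta\mapsto\zeta^7$. Its fixed field $Z_1$ is an imaginary cyclic quartic field containing $\sqrt2$.

\begin{lem}\label{17}
If $v\in\cO_Z^\times$ is a fourth power modulo every prime above $17$, then $v\,\tau(v)$ is a power of $\ep^4$.
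\end{lem}

\begin{proof}
The prime $17$ splits completely in $Z$, and $\zeta$ is a primitive root modulo each prime above it. Modulo one of them, we have $\sqrt2\equiv6$, and then $\ep\equiv7$ is not a square.

Write $v=\zeta^av_0$ with $v_0$ real. Since $v/\overline v=\zeta^{2a}$ is a fourth power modulo these primes, the integer $a$ is even. So $v_0$ is a square modulo all of them, and $v\,\tau(v)=v_0\,\tau(v_0)$.

Let $V$ be the group of units of the maximal real subfield $Z^+$, modulo squares. It has dimension four over $\bF_2$, and it is a module over $\bF_2[\Gal(Z^+/\bQ)]=\bF_2[t]/(t^4)$. Here $t^2=1+\tau$, and $t^3$ is the norm. The unit $1+\zeta+\zeta^{-1}$ has norm $-1$, so $V\simeq\bF_2[t]/(t^4)$. Hence the only submodules of $V$ are the $t^kV$, the submodule $t^3V$ is generated by $-1$, and $t^2V=\ker(t^2)$ contains $\ep$.

The units which are squares modulo all primes above $17$ define a submodule of $V$ not containing $\ep$. It therefore lies in $t^3V$, and so $v_0=\pm v_1^2$ for a real unit $v_1$. Now $v_1\tau(v_1)$ is a unit of $\bQ(\sqrt2)$, so $v\,\tau(v)=\ep^{2m}$ for some $m$. This is a fourth power modulo the primes above $17$, whence $m$ is even.
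\end{proof}

\begin{lem}\label{4 torsion}
Suppose that $\zeta_{272}\in K$ and $p\equiv\pm3\pmod8$. Then every class in $\cC(K)$ which is killed by four lies in $W$.
\end{lem}

\begin{proof}
Represent the class by an integral ideal $\fa$ prime to $17p$, and write $\fa^4=\beta\cO_K$ with $\beta\equiv1$ mod $p$. Let $\alpha$ generate $N_{K/Z}(\fa)$. Then
\[ N_{K/Z}(\beta)=\alpha^4v\quad\text{for some }v\in\cO_Z^\times.\]
The left side is the norm of an element of $\bQ(\zeta_{272})$ which is prime to $17$. Since $\bQ(\zeta_{272})/Z$ has degree $16$ and is totally ramified at each prime above $17$, this norm is a $16$th power modulo each of them. So Lemma~\ref{17} applies, and $v\,\tau(v)=\ep^{4m}$ for some $m$.

The element $\gamma=\alpha\,\tau(\alpha)\,\ep^m$ of $Z_1$ generates $N_{K/Z_1}(\fa)$, and
\[\gamma^4=N_{K/Z_1}(\beta)\equiv1\pmod p.\]
The prime $p$ is inert in $\bQ(\sqrt2)$, and hence in the cyclic quartic field $Z_1$. Also, norms from $Z_1$ are positive. Therefore
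\[
N\fa=N_{Z_1/\bQ}(\gamma)\equiv\gamma^{(1+p)(1+p^2)}\equiv1\pmod p,
\]
because the exponent is divisible by four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm every p} (b)]
The maximal real subfield of $\bQ(\zeta_{272})$ has degree $64$, and its Galois group is killed by $16$. So it has at least four primes above $p$, and $i_1(K,C_p)$ is even by Lemmas~\ref{subfield} and~\ref{CM}.

If $p\equiv\pm1\pmod8$, then $i_2(K,C_p)$ is even by Proposition~\ref{criteria} (b). Suppose that $p\equiv\pm3\pmod8$. The group $P(F)$ is killed by $p-1$, so its Sylow $2$-subgroup is killed by four. This subgroup lies in $W$ by Lemma~\ref{4 torsion}, and so $i_2(K,C_p)$ is even by Proposition~\ref{last step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm equality} (b) and (c)}

In both parts, the primes used will have $2$ as a primitive root. By Proposition~\ref{criteria} (d) and Lemma~\ref{genus}, it then suffices to show that the kernel of $W\to\cC(F)$ has odd order.

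\begin{proof}[Proof of Theorem~\ref{thm equality} (b)]
We show that $|W|$ itself is odd. Let $\Omega$ be the maximal $2$-extension of $K$ in the class field of $\cC^+(K)$. Then $\Omega/\bQ$ is Galois of $2$-power degree, and its quadratic subfields lie in $\bQ(\sqrt{-1},\sqrt2,\sqrt p)$. Since $2$ is a primitive root, we have $p\equiv\pm3\pmod8$, and so $2$ splits in none of these subfields. Every proper subgroup of a $2$-group lies in a subgroup of index two, so the decomposition group at $2$ is all of $\Gal(\Omega/\bQ)$.

The inertia field at $2$ is thus cyclic of $2$-power degree over $\bQ$, and it is unramified outside $p$ and $\infty$. So it lies in $\bQ(\zeta_p)$. As $\Omega/K$ is unramified at $2$, the inertia group has order dividing $[K:\bQ]$. It follows that $[\Omega:K]$ divides $p-1$. Since $|\cC^+(K)|=(p-1)|W|$, the order of $W$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm equality} (c)]
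Let $u$ generate the group of totally positive units of $K$, and put $m=N_{K/\bQ}(1+u)>0$. Then $(1+u)^2=mu$. The integer $m$ is not a square, for otherwise $u$ would be the square of a totally positive unit. So $\bQ(\sqrt m)$ either equals $\bQ(\sqrt2)$ or is not contained in $\bQ(\zeta_8)$. In both cases, there is a reduced residue class whose primes satisfy
\[ p\equiv3\bmod 8\quad\text{and}\quad\Big(\frac mp\Big)=-1.\]
Under GRH, any reduced residue class contained in $3$ mod $8$ contains a positive density of primes with $2$ as a primitive root; see \cite[Theorem 8.3]{Lenstra} and \cite{Moree}. Let $p$ be such a prime, unramified in $K$.

If $p$ splits in $K$, then $u^{(p-1)/2}\equiv m^{(1-p)/2}\equiv-1$ mod $p$. If $p$ is inert, then $(1+u)^{p+1}\equiv m$, and so $u^{(p+1)/2}\equiv m^{(1-p)/2}\equiv-1$ mod $p$. Either way, $K$ has a totally negative unit with residue $1$.

Let $c\in W$ have $2$-power order and vanish in $\cC(F)$. By Lemma~\ref{real} (b), it is the class of $\alpha\cO_K$ for some $\alpha$ with residue $1$. Since $c\in W$, the norm of $\alpha$ is positive. Using the unit above, we may take $\alpha$ totally positive. Hence $c=0$.
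\end{proof}

\section{Comparison between $C_p$ and other abelian groups}

Theorem~\ref{thm groups} will follow from the case of prime order by the next proposition, in which ramified primes are allowed.

\begin{prop}\label{transfer}
Let $G$ be abelian of odd order, and let $k\in\{1,2\}$. Then the $2$-part of $\prod_{p\mid|G|}i_k(K,C_p)$ divides $i_k(K,G)$.
\end{prop}

\begin{proof}
For each prime $p$ dividing $|G|$, choose a subgroup $H_p$ of order $p$, and put $X_p=\Cl^0(\cO_KH_p)$. We have $\Cl(\cO_KH_p)=X_p\oplus\Cl(\cO_K)$, where the second summand consists of the classes induced from the trivial group. Let
\[
\iota_p:X_p\longrightarrow\Cl(\cO_KG)\quad\text{and}\quad\rho_p:\Cl(\cO_KG)\longrightarrow X_p
\]
be induction, and restriction followed by projection. These maps commute with $\Psi_{-1}$ and $\Psi_2$. By Mackey's formula, $\rho_p\iota_p$ is multiplication by the odd number $[G:H_p]$, and $\rho_p\iota_q=0$ for $q\neq p$.

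We claim that both maps preserve realizable classes. For $\iota_p$, note that the induction of a ring of integers is the ring of integers of a tame Galois $G$-algebra. By \cite[Theorem 6.17]{McCulloh}, the class of any such ring is also realized by a tame field extension.

For $\rho_p$, let $L/K$ be a tame $G$-extension and put $K'=L^{H_p}$. By (\ref{mcc}) over $K'$, the class $c'$ of $\cO_L$ in $\Cl(\cO_{K'}H_p)$ lies in $S\,\Cl^0(\cO_{K'}H_p)$. Restriction of scalars, followed by projection to $X_p$, is a $\Delta$-homomorphism on $\Cl(\cO_{K'}H_p)$. It sends $c'$ to $\rho_p[\cO_L]$, because the $\cO_KH_p$-module $\cO_{K'}H_p$ is induced from the trivial group. So $\rho_p[\cO_L]\in SX_p=R(\cO_KH_p)$, as claimed.

By (\ref{adams}), the maps then preserve $R_{\sd}$ and $\A^t$ also. Writing $Q$ for either $R/R_{\sd}$ or $R_{\sd}/\A^t$, we obtain homomorphisms
\[
\bigoplus_pQ(\cO_KH_p)\longrightarrow Q(\cO_KG)\longrightarrow\bigoplus_pQ(\cO_KH_p).
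\]
Their composite is bijective on the Sylow $2$-subgroup, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm groups}]
The sum of the reciprocals of the primes given by Theorem~\ref{thm every K} diverges. So the integers divisible by at least $k$ of them have density one, and part (a) follows from Proposition~\ref{transfer}.

For part (b), it is enough by Proposition~\ref{transfer} to show that $i_1(K,C_p)$ and $i_2(K,C_p)$ are even for every odd $p$. Theorem~\ref{thm every p} (b) covers $p\neq17$, so let $p=17$. The field $\bQ(\sqrt{-17})\subset K$ has a cyclic class group of order four. Its Hilbert class field is therefore dihedral of degree eight over $\bQ$, and so is not contained in $K$. Hence $K$ has even class number. By (\ref{idelic}), the group $X$ maps onto the direct sum of $16$ copies of $\Cl(\cO_K)$, which $\Delta$ permutes simply transitively. So $\sN X$ maps onto the diagonal, and it has even order. Since $17\equiv1\pmod8$, both indices are even by Proposition~\ref{criteria} (a) and (b).
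\end{proof}

\end{document}
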